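# A proof of Grytczuk's (k+2)-conjecture on nonrepetitive arithmetic progressions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A word is *$k$-Thue* if all its arithmetic subsequences of common difference at most $k$ are square-free. In 2002 Grytczuk conjectured that, for every $k$, there is an infinite $k$-Thue word on $k+2$ letters, which would be optimal. This was known for $k\le 8$, and the best general bound was $2k$ letters. We prove the conjecture by an explicit construction for all $k\ge 9$.

## 1. Introduction

Let $w$ be a word indexed by an interval of $\mathbb Z$. A *square of step $d$ and shift $p=md$* in $w$ is a progression $x_r=x_0+rd$, $0\le r<2m$, with $m\ge1$, such that
$$w(x_r)=w(x_r+p)\qquad(0\le r<m).$$
The word is *$k$-Thue*, or *nonrepetitive up to mod $k$*, if it has no square of step $d$ with $1\le d\le k$. This notion is due to Currie and Simpson [4]. Let $M(k)$ be the least number of letters in an infinite $k$-Thue word.

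In a $k$-Thue word, any $k+1$ consecutive letters are distinct. On $k+1$ letters this forces period $k+1$, and hence a square. So $M(k)\ge k+2$. Grytczuk [5] conjectured that equality always holds; see also [6, Conjecture 1] and [9, Conjecture 1].

### Previous results

The conjecture was proved in the following cases:

- $k=1$, by Thue [12];
- $k=2,3$, by Currie and Simpson [4];
- $k=5$, by Currie and Moodie [3];
- $k=4,6,7,8$, by Lužar, Mockovčiaková, Ochem, Pinlou and Soták [9], partly by computer.

For general $k$, Grytczuk [5] proved $M(k)\le e^{33}k$. Grytczuk, Kozik and Witkowski [6] improved this to $2k+10\sqrt k$. Kranjc, Lužar, Mockovčiaková and Soták [8] then proved $M(k)\le 2k$ for $k\ge2$. To my knowledge, this was the best general bound, and the conjecture was open for every $k\ge9$.

### New results

**Theorem 1.** For every $k\ge 9$ there is an explicit two-sided infinite $k$-Thue word on $k+2$ letters. Its restriction to the nonnegative integers is $2$-automatic.

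The proof uses no computer verification. With the published cases $k\le8$, it settles the conjecture.

**Corollary 2.** $M(k)=k+2$ for every $k\ge1$.

For large $k$, the optimal alphabet admits exponentially many such words.

**Theorem 3.** For $k\ge71$ and every $n$, there are at least $2^{\lfloor n/k^2\rfloor}$ $k$-Thue words of length $n$ on $k+2$ letters.

### Method

We adapt the structure that Rowland and Stipulanti [11] found in the lexicographically least $5/4$-power-free word. Written in rows of fixed width, their word eventually consists of periodic background columns and one self-similar column. The background *locates* a repetition, in the sense of Pudwell and Rowland [10]: it forces the shift to be a whole number of rows. A periodic counter attached to the letters excludes further shifts, and the self-similar column deals with the rest.

We impose this structure by design.

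1. Constant background columns force the shift of a square to be a multiple of the row length $N$.
2. The other columns carry pairs of letters that move cyclically, with period $R$ rows. This forces the shift to be $uRN$ for an integer $u$.
3. The order within each pair stores one bit. A parity counter in these bits excludes odd $u$, and a self-similar sequence excludes even $u$.

The self-similar sequence is the paperfolding sequence, which satisfies a recurrence of the type studied in [11]. Its use together with a parity counter to avoid squares on progressions comes from Carpi [2] and from Kao, Rampersad, Shallit and Silva [7]. Cyclically shifted blocks of letters were used for $k=4,6$ in [9].

## 2. The construction

### Parameters

Fix $k\ge9$ and put
$$\varepsilon=(-1)^k,\qquad H=\lfloor k/2\rfloor+1,\qquad N=2H,\qquad K=N-\varepsilon .$$
Let $A$ be the element of $\{H+1,H+2\}$ with the same parity as $k$, and let $R=2\lceil A/2\rceil$. Thus:

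| | $N$ | $K$ | $R$ |
|---|---|---|---|
| $k$ even | $k+2$ | $k+1$ | $A$ |
| $k$ odd | $k+1$ | $k+2$ | $A+1$ |

We have $H\ge5$, $R\ge8$ and $A\le k<N$. The numbers $N$ and $R$ are even, while $K$ is odd and coprime to $N$. Also
$$
(2R-K,\ A+R)=\begin{cases}(3,\ k+4)&\text{if }A=H+1,\\ (5,\ k+6)&\text{if }A=H+2.\end{cases}\tag{1}
$$

### The bits

Define the paperfolding sequence $f:\mathbb Z\to\mathbb Z/2\mathbb Z$ by $f(0)=0$ and $f(2^v(2z+1))=z \bmod 2$, for $v\ge0$ and $z\in\mathbb Z$. If $u$ is an odd multiple of $2^v$, with $v\ge1$, then
$$
f(\ell+u)\ne f(\ell)\qquad\text{whenever }\ell\equiv2^{v-1}\pmod{2^v}.\tag{2}
$$
Indeed, adding $u$ to $\ell=2^{v-1}(2z+1)$ changes the parity of $z$.

Put $s=\lceil R/4\rceil\ge2$. For $\ell\in\mathbb Z$ and $0\le i<R/2$, define $b(\ell,i)\in\mathbb Z/2\mathbb Z$ by
$$
b(\ell,i)=\begin{cases} f(\ell)+\ell& i=0,\\ f(\ell)&1\le i<s,\\ \ell& s\le i<R/2.\end{cases}
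$$
In particular,
$$
b(\ell,0)+b(\ell,i)=\ell \bmod 2\qquad(1\le i<s).\tag{3}
$$

### An auxiliary word

Define a word $y$ on the $R$ letters of $\{0,\dots,R/2-1\}\times\mathbb Z/2\mathbb Z$ by
$$
y(\ell R+2i+a)=\bigl(i,\ a+b(\ell,i)\bigr)\qquad(\ell\in\mathbb Z,\ 0\le i<R/2,\ a\in\{0,1\}).
$$
So $y$ runs cyclically through $R/2$ pairs of letters, and the bits prescribe the order within each pair. Whatever the bits are, we have:

**(Y)** Adjacent letters of $y$ are distinct. If $j$ is even, then $y(j),\dots,y(j+R-1)$ are all distinct.

### The word $w$

Every integer $x$ has a unique expression
$$x=tN+\varepsilon c,\qquad t\in\mathbb Z,\quad 0\le c<N.$$
Call $t$ the *row* of $x$, $c$ its *column*, and $j(x)=t+c$ its *index*. For odd $k$, the columns are thus numbered from right to left. Note that
$$x=j(x)N-cK.\tag{4}$$

Take $N-A$ new letters $\#_A,\dots,\#_{N-1}$, and define
$$
w(tN+\varepsilon c)=\begin{cases}
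\#_c& A\le c<N,\\
y(t+c)&1\le c<A,\\
y(t)&c=0,\ t\text{ even},\\
y(t+R)&c=0,\ t\text{ odd}.
\end{cases}
$$
The number of letters is $N-A+R=k+2$. We call a position or column *background* if $c\ge A$, *active* if $c<A$, and *regular* if $1\le c<A$.

For example, let $k=10$, so that $N=12$ and $A=R=8$. Write the letter $(i,a)$ as the digit $2i+a$, and the background letters as `abcd`. Starting at position $0$:

```
y = 01234567 10235476 01234567 01325476 ...
w = 01234567abcd 02345671abcd 23456710abcd 34567102abcd ...
```

At every active position $x$, the first coordinate of $w(x)$ is $\lfloor j(x)/2\rfloor \bmod R/2$. This gives the following locating property.

**(L)** If $x,x'$ are active and $w(x)=w(x')$, then $j(x')-j(x)\equiv0$, $1$ or $-1\pmod R$. In the case $1$, the index $j(x)$ is even. In the case $-1$, it is odd.

## 3. Equal letters are far apart

**Lemma 4.** If $x<x'$ and $w(x)=w(x')$, then $x'-x\ge k+1$.

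*Proof.* For background letters the distance is at least $N\ge k+1$. So let $x,x'$ be active.

The active letters of row $t$ are read from distinct places among $y(t),\dots,y(t+R-1)$ if $t$ is even, and among $y(t+1),\dots,y(t+R)$ if $t$ is odd. By (Y), no row contains a letter twice. Positions whose rows differ by at least $2$ are more than $N$ apart. So we may assume that $x$ has row $t$ and column $c$, and $x'$ has row $t+1$ and column $c'$.

Suppose $k$ is even, so that $x'-x=N+c'-c$. If $c\le1$, this is at least $N-1=k+1$. If $c\ge2$, the letter $y(t+c)$ occurs in column $c-1$ of row $t+1$. Hence $c'=c-1$ and the distance is $k+1$.

Suppose $k$ is odd, so that $x'-x=k+1+c-c'$. We must exclude $c'>c$. In that case
$$2\le j(x')-j(x)=1+c'-c\le A=R-1.$$
By (L), this forces $c=0$, $c'=R-2$ and $t$ odd. But then $w(x)=y(t+R)$ and $w(x')=y(t+R-1)$, contradicting (Y). ∎

## 4. Locating a square

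In Sections 4 and 5 we suppose, for a contradiction, that $w$ has a square of step $d\le k$ and shift $p=md$, starting at $x_0$. For $r\in\mathbb Z$, let $x_r=x_0+rd$ have column $c_r$ and index $j_r$. Write
$$P=\{x_0,\dots,x_{m-1}\}$$
for the first half of the square. By Lemma 4, $p\ge k+1$, and so $m\ge2$.

**Lemma 5.** $N$ divides $p$.

*Proof.* Suppose not. A background letter occurs in only one column, so all of $x_0,\dots,x_{2m-1}$ are active. The $2m-1$ column steps $c_{r+1}-c_r$ therefore lie in $[-H-1,H+1]$. They are all congruent to $\varepsilon d$ modulo $N=2H$.

*Case 1: all column steps equal the same number $e$.* Then
$$(2m-1)|e|\le A-1,$$
and $\varepsilon e$ is either $d$ or $d-N$. If $\varepsilon e=d$, then $p=m|e|\le A-1\le k$, which is impossible. So $\varepsilon e=d-N$. Each step then increases the row by $1$, and
$$j_m-j_0=m(1+e).$$

If $k$ is even, then $e=d-N\le-2$, and
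$$2\le |j_m-j_0|=m|e|-m\le A-1-m\le R-3.$$
This contradicts (L).

If $k$ is odd, then $e\ge1$, and
$$4\le j_m-j_0=(2m-1)e+1-(m-1)(e-1)\le A=R-1.$$
Equality on the right would require $e=1$ and $2m=R-1$, but $R$ is even. So (L) is again contradicted.

*Case 2: the column steps are not all equal.* Then they take exactly two values, $H+\eta$ and $-H+\eta$, where $\eta\in\{-1,0,1\}$ and $d=H+\varepsilon\eta$. Two equal consecutive steps would change the column by at least $2H-2>H+1$. So the two values alternate, and $c_{r+2}=c_r+2\eta$ within the square.

Suppose $\eta=0$. Since $N\nmid p=mH$, the number $m$ is odd. Then $c_m-c_0$ and $c_{m+1}-c_1$ are $H$ and $-H$ in some order. By (4), the numbers $j_m-j_0$ and $j_{m+1}-j_1$ differ by $K$. By (L), it follows that $K\equiv0,\pm1$ or $\pm2\pmod R$. But (1) gives $K\equiv-3$ or $-5\pmod R$, and $R\ge8$. This is a contradiction.

Suppose $\eta=\pm1$. One of the two step values is $\eta(H+1)$; call such a step *long*. A long step must start in column $0$ if $\eta=1$, and in column $H+1$ if $\eta=-1$. Since $c_{r+2}=c_r+2\eta$, there is at most one long step. Hence $m=2$, and the step from $x_1$ to $x_2$ is long.

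Now $p=N+2\varepsilon\eta\ge k+1\ge N-1$, so $\eta=\varepsilon$. Thus $x_3$ lies one row after $x_1$, in column $c_1+2\varepsilon$, and $j_3-j_1=1+2\varepsilon$. For even $k$ this equals $3$, contradicting (L). For odd $k$ we have $c_1=H+1$ and $c_3=H-1$, so both positions are regular. Then $y(j_1)=y(j_1-1)$, contradicting (Y). ∎

Write $p=qN$. Adding $p$ preserves the column and adds $q$ to the index. Hence
$$
y(j(x))=y(j(x)+q)\qquad\text{for every regular }x\in P.\tag{5}
$$

**Lemma 6.** $R$ divides $q$.

*Proof.* Let $h=\gcd(d,N)$ and $d'=d/h$. From $md=qN$ we get $d'\mid q$ and $m=(q/d')(N/h)$. The first $N/h$ elements of $P$ occupy all the columns in one residue class modulo $h$. Since $d<N$, we have $h\le H\le A-1$. So one of these elements, say $x$, is regular.

Suppose $R\nmid q$. By (5), (L) and (Y), we have $q\equiv\pm1\pmod R$ and $q\ne1$. Thus $q$ is odd and $q\ge R-1\ge H$. Property (L) also gives:

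$(*)$ The indices of all active elements of $P$ have the same parity.

If $q>d'$, then $x+d'N$ is a regular element of $P$ with index $j(x)+d'$. Since $d'$ is odd, this contradicts $(*)$. So $q=d'$. From $d=hq<2H$ we obtain
$$h=1,\qquad d=q,\qquad m=N.$$

Put $e=N-d$. This number is odd, and $1\le e\le H$. Adding $d$ to a position changes its row and column $(t,c)$ in one of two ways.

- If $0\le c-\varepsilon e<N$, they become $(t+1,\ c-\varepsilon e)$. The parity of the index is preserved.
- Otherwise they become $(t,\ c+\varepsilon(N-e))$. The parity of the index changes. Call such a step a *wrap*.

The wraps cut the progression $(x_r)_{r\in\mathbb Z}$ into runs, which we call *laps*. Each lap occupies all the columns in one residue class modulo $e$. Since $e<A$, each lap contains an active position. Any $N$ consecutive steps return to the starting column, so exactly $e$ of them are wraps.

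If $e\ge3$, there are at least three wraps between $x_{-1}$ and $x_N$. So $P$ contains two complete consecutive laps, contradicting $(*)$.

It remains to treat $e=1$. Then $d=N-1\le k$, so $k$ is odd and $H+2\le R\le H+3$. Since $q=2H-1\equiv\pm1\pmod R$ and $R>H$, we have $R\in\{2H,2H-2\}$. As $H\ge5$, the only possibility is
$$H=5,\qquad k=q=9,\qquad A=7,\qquad R=8.$$

In this case $P$ has one element in each column and meets at most two laps, which are consecutive. By $(*)$, its active elements lie in a single lap. So the indices of its six regular elements form a progression of difference $2$. They are even by (L), because $q\equiv1\pmod 8$. They therefore include $8\ell$ and $8\ell+2$ for some $\ell$. Equation (5) now gives
$$b(\ell,i)=1+b(\ell+1,i)\qquad(i=0,1).$$
Adding these two equations contradicts (3). ∎

The values of the bits have been used so far only when $k=9$.

## 5. Excluding the remaining shifts

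For each multiple $q$ of $R$, we will find a periodic family of intervals on which $y(j)\ne y(j+q)$. The next lemma limits the ways in which a progression can miss such a family.

**Lemma 7.** Let $1\le d\le k$, let $T=2^vR$ with $v\ge0$, and let $I$ be a set of $L\ge1$ consecutive integers. Put
$$\delta=\gcd(d,TN),\qquad g=\gcd(\delta,K).$$
Then $g\mid R$ and $g\in\{1,3,5\}$. Suppose some residue class modulo $d$ contains no regular position with index in $I+T\mathbb Z$. Then at least one of the following holds:

- (a) $L<g$;
- (b) $L\le R/3$;
- (c) $\delta\ge A+2L-2$.

*Proof.* The number $g$ divides $2^vRN$, is odd, and is coprime to $N$. So it divides $R$, and hence divides $2R-K\in\{3,5\}$.

By (4), the regular positions with index in $I+T\mathbb Z$ form the set $W+TN\mathbb Z$, where
$$W=\{jN-cK:\ j\in I,\ 1\le c\le A-1\}.$$
The hypothesis therefore says that $W$ misses a residue class modulo $\delta$.

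Suppose $g>1$. Then $\delta/g<N/3<A-1$, so the numbers $cK$ cover all multiples of $g$ modulo $\delta$. If $L\ge g$, the numbers $jN$ cover all classes modulo $g$, and $W$ misses nothing. So (a) holds.

Suppose $g=1$. Choose an integer $\beta$ with $\beta K\equiv N\pmod\delta$ and $|\beta|\le\delta/2$. Modulo $\delta$, multiplication by $K^{-1}$ maps $W$ onto
$$\{\beta j-c:\ j\in I,\ 1\le c\le A-1\}.$$
Since $|\beta|<H\le A-1$, this set consists of $A-1+|\beta|(L-1)$ consecutive integers. Hence
$$A-1+|\beta|(L-1)<\delta.\tag{6}$$

In particular $H<\delta<2H$. So $\delta$ divides neither $N$ nor $N-K=\varepsilon$, which excludes $\beta=0$ and $\beta=1$.

If $\beta=-1$, then $\delta$ is a proper divisor of the odd number $N+K=4H-\varepsilon$. So $\delta\le(4H+1)/3$, and (6) gives
$$L\le\delta-(A-1)\le\frac{H+1}{3}\le \frac R3.$$
This is (b). If $|\beta|\ge2$, then (6) gives (c). ∎

### Proof of Theorem 1

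By Lemmas 5 and 6, our supposed square has $p=qN$ and $q=uR$ with $u\ge1$. Let $2^v$ be the largest power of $2$ dividing $u$. Put $T=2^vR$, and define the integer interval
$$
I=\begin{cases}
[\,2^{v-1}R,\ 2^{v-1}R+2s)& u\text{ even},\\
[\,2s,\ R)&u\text{ odd}.
\end{cases}
$$
Then
$$y(j)\ne y(j+q)\qquad\text{for all }j\in I+T\mathbb Z.$$
For even $u$, this follows from (2), applied to the bits with $i<s$. For odd $u$, it follows from $b(\ell,i)=\ell \bmod 2$ for $i\ge s$.

By (5), $P$ contains no regular position with index in $I+T\mathbb Z$. Since $T\mid q$, the set of such positions is invariant under translation by $p$. Also $P+p\mathbb Z=x_0+d\mathbb Z$. Therefore:

$(**)$ The class $x_0+d\mathbb Z$ contains no regular position with index in $I+T\mathbb Z$.

So one of the alternatives of Lemma 7 holds, with $L=|I|$.

**Even $u$.** Here $L=2s\ge R/2\ge4$. Alternative (a) would require $L=4$ and $g=5$. But then $R=8$, contradicting $g\mid R$. Alternative (b) is false. Alternative (c), together with (1), would give $\delta\ge A+R-2>k$, which is impossible.

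**Odd $u$.** Here $T=R$ and $L=2\lfloor R/4\rfloor\ge\max(4,\ R/2-1)$. Alternative (b) is false because $R>6$. Alternative (c), together with (1), would give
$$k\ge\delta\ge A+R-4\ge k.$$
Then $\delta=k$ and $A=H+1$, so $k$ divides $2RN=(K+3)N$. This product is $(k+4)(k+2)$ for even $k$, and $(k+5)(k+1)$ for odd $k$. So $k$ divides $8$ or $5$, contradicting $k\ge9$.

Hence (a) holds, so $L=4$ and $g=5$. Since $g$ divides $R$, $K$ and $d$, this forces
$$R=10,\quad K=15,\quad N\in\{14,16\},\quad A\ge9,\quad s=3,\quad d\in\{5,10\},\quad I=\{6,7,8,9\}.$$

We exclude this last case directly. Choose $c\in\{1,2\}$ with $c\equiv x_0\pmod2$. For any $j$ with $jN\equiv x_0\pmod5$, consider the four positions
$$jN-15c-30z\qquad(z=0,1,2,3).\tag{7}$$
By (4), they have index $j$ and columns $c+2z\in[1,8]$, so they are regular. They are congruent to $x_0$ modulo $10$, so they lie in $x_0+d\mathbb Z$.

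The admissible values of $j$ form one residue class modulo $5$. By $(**)$, this class avoids $I$. So it consists of the multiples of $5$.

Whenever $5\mid j$ and $jN-15c\in[x_0,\ x_0+p+90)$, one of the positions (7) lies in $[x_0,x_0+p)$, and hence in $P$. Since
$$p+90\ge10N+90\ge15N,$$
this happens for three consecutive multiples $j$ of $5$. These include $10\ell$ and $10\ell+5$ for some $\ell$. Equation (5) gives
$$b(\ell,0)=b(\ell+u,0),\qquad b(\ell,2)=b(\ell+u,2).$$
Adding these equations and using (3), we find that $u$ is even, a contradiction.

Thus $w$ is $k$-Thue.

Finally, fix $r$ with $0\le r<RN$. The letter $w(\ell RN+r)$ depends only on $\ell\bmod2$ and $f(\ell+\ell_r)$, for some constant $\ell_r\ge0$. The paperfolding sequence is $2$-automatic. The class of $2$-automatic sequences contains the periodic sequences and is closed under shifts, products, codings and finite interleavings [1, Chapters 5 and 6]. So $(w(x))_{x\ge0}$ is $2$-automatic. ∎

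## 6. Exponentially many words

*Proof of Theorem 3.* Let $k\ge71$, so that $R\ge38$. Modify the construction by choosing the bits $b(\ell,R/2-1)$, $\ell\in\mathbb Z$, arbitrarily. We claim that $w$ is still $k$-Thue.

Lemmas 4–7 do not depend on the bits, since $k\ne9$. The argument for even $u$ uses only the bits with $i<s$, which are unchanged.

For odd $u$, use $I=[2s,R-2)$ instead. Then $(**)$ holds as before, and $L\ge R/2-3$. Alternatives (a) and (b) of Lemma 7 are false because $R\ge38$. Alternative (c) gives
$$\delta\ge A+R-8\ge k-4\ge67.$$
Since $\delta\mid RN$, the number $\delta$ divides the positive integer $(2R-\delta)(N-\delta)$. But $2R\le k+7$ and $N\le k+2$, so this integer is at most $11\cdot6=66$. This contradiction proves the claim.

The free bit $b(\ell,R/2-1)$ can be read from the position with column $1$ and index $\ell R+R-2$. These positions are spaced $RN\le k^2$ apart. So $w(0)\cdots w(n-1)$ determines at least $\lfloor n/k^2\rfloor$ freely chosen bits. ∎
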